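\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear Stability of Closed Timelike Geodesics without Torsion Lines.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed timelike geodesics (CTGs) are studied in the field of $N$ coaxial Perjeons of positive mass with no torsion line singularity. For $N=2$, the Bonnor-Ward spacetime, there is no closed timelike or null geodesic of any shape. This proves a conjecture of Rosa and Letelier, which is shown to fail if one mass is negative. For every $N\ge3$ we exhibit CTGs that are nonlinearly stable and survive all small stationary changes of the metric.
\end{abstract}

\maketitle

Closed timelike curves (CTCs) have been part of general relativity since the solutions of van Stockum~\cite{stockum} and G\"odel~\cite{goedel}. Neither solution describes a bounded system, and Hawking's Chronology Protection Conjecture~\cite{hawking} asserts that such curves cannot be produced.

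A traveler on a CTC generally needs an engine. A closed timelike geodesic (CTG) is more serious, because a free particle can follow it. The presence of CTCs does not imply that of CTGs. Closed causal geodesics are absent from suitable Taub-NUT spacetimes, as shown by Cl\'ement, Gal'tsov and Guenouche~\cite{clement}, and from the Kerr black hole extended to negative radii, as shown by Sanzeni~\cite{sanzeni}. These proofs use the separability of the geodesic equations. CTGs do occur in the fields of infinite cylinders and strings and in some cosmological models~\cite{steadman,gron,rl2}.

A bounded source with a CTG was found by Bonnor and Steadman~\cite{bs} in the Bonnor-Ward (BW) solution~\cite{bw}. This member of the Perj\'es-Israel-Wilson (PIW) class~\cite{perjes,iw} describes two charged, spinning, magnetic particles, called Perjeons. Rosa and Letelier~\cite{rl1} found linearly stable CTGs in it, and left open their stability beyond first order and their structural stability. All their examples have a torsion line singularity (TLS) on the axis. In~\cite{rl3} they showed that CTCs remain when the TLS is removed, and conjectured that the BW solution without TLS has no stable CTG.

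In this letter we answer these questions. For coaxial Perjeons without TLS we prove the following.
\begin{itemize}
\item[(A)] {\it The field of one or two Perjeons of positive mass has no closed timelike or null geodesic, circular or not, stable or not.}
\item[(B)] {\it For every $N\ge3$ there are $N$ Perjeons of positive mass whose field has a circular CTG. For $N=3$ the masses can be equal. Such a CTG also exists for two Perjeons with masses of opposite signs and positive total mass.}
\item[(C)] {\it The CTGs of (B) are orbitally stable for the exact geodesic equations. Every stationary metric that is sufficiently $C^2$-close near the curve has a nearby linearly stable CTG. If that metric is also axisymmetric, its CTG is again orbitally stable.}
\end{itemize}
A closed geodesic always means a periodic one. The orbital stability also holds for all the linearly stable CTGs of~\cite{rl1}.

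%------------------------------------------------------------------------------%

We write the axisymmetric PIW metric, with signature $(-+++)$, as
\begin{equation}
ds^2=-U^{-2}(dt+A\,d\varphi)^2+U^2(d\rho^2+dz^2+\rho^2d\varphi^2),\qquad U^2=L^2+M^2 .
\end{equation}
It solves the Einstein-Maxwell equations~\cite{perjes,iw} when $L$ and $M$ are harmonic in Euclidean space and
\begin{equation}
A_{,\rho}=-2\rho(LM_{,z}-ML_{,z}),\qquad A_{,z}=2\rho(LM_{,\rho}-ML_{,\rho}).
\label{eqA}
\end{equation}
Place Perjeons with masses $m_j$ and moments $\mu_j$ at distinct points $z_j$ of the axis, and put $\rho=r_j\sin\vartheta_j$, $\zeta_j=z-z_j=r_j\cos\vartheta_j$. Then
\begin{equation}
L=1+\sum_j\frac{m_j}{r_j},\qquad M=\sum_j\frac{\mu_j\zeta_j}{r_j^3},\qquad
A=2L\Phi-2\sum_{j,k}m_j\mu_kQ_{jk},
\label{sol}
\end{equation}
where
\[
\Phi=\sum_j\frac{\mu_j\rho^2}{r_j^3},\qquad Q_{jj}=\frac{\rho^2}{2r_j^4},\qquad
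Q_{jk}=\frac{1-\cos(\vartheta_j-\vartheta_k)}{(z_j-z_k)^2}\quad(j\ne k).
\]
Equation (\ref{eqA}) follows from $\Phi_{,\rho}=-\rho M_{,z}$, $\Phi_{,z}=\rho M_{,\rho}$ and
$dQ_{jk}=\rho[(\zeta_j\zeta_k-\rho^2)d\rho-\rho(\zeta_j+\zeta_k)dz]/(r_jr_k)^3$.
There is no TLS when $A=0$ on the axis. With the particles ordered along the axis, this means
\begin{equation}
\sum_{j\le i<k}\frac{m_j\mu_k+m_k\mu_j}{(z_j-z_k)^2}=0,\qquad i=1,\dots,N-1.
\label{noTLS}
\end{equation}
For positive masses the metric is then asymptotically flat and smooth away from the $N$ particles.

A circle $\gamma$ of constant $t,\rho,z$ is timelike when
\begin{equation}
X\equiv-g_{\varphi\varphi}=A^2/U^2-\rho^2U^2>0 .
\end{equation}
Being an orbit of a Killing vector, it is a geodesic exactly when $dX=0$.

%------------------------------------------------------------------------------%

We begin with two Perjeons of positive mass. Condition (\ref{noTLS}) gives $\mu_1=\kappa m_1$ and $\mu_2=-\kappa m_2$. If $\kappa=0$, then $A=0$ and $t$ increases along every future directed causal curve. Otherwise we label the particles so that $\kappa>0$. A single Perjeon is included by setting one mass to zero. With $u_0=1$ and $u_j=m_j/r_j$,
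\begin{equation}
A=\kappa\rho^2\left[u_1(2L-u_1)/r_1^2-u_2(2L-u_2)/r_2^2\right].
\label{A2}
\end{equation}
As in~\cite{clement,sanzeni}, we show that $t$ must increase over a period. In place of separability we use a virial identity, whose sign is controlled by the shape of the level curves of $A$.

Throughout the proof of (A), gradients, norms and Hessians refer to the hyperbolic metric $(d\rho^2+dz^2)/\rho^2$ on the half plane $\rho>0$. Let $B=|\nabla A|$ and $n=\nabla A/B$, and let $l$ be a unit vector orthogonal to $n$. Define
\[
K=-{\rm Hess}\,A(l,l),\qquad \bar e=\nabla\ln(\rho L^2),\qquad W=2\rho L|M|.
\]
We shall prove that, at every point where $A\ge0$,
\begin{eqnarray}
&&B>0,\qquad B\ge A,\qquad 3A\,\nabla A\cdot\bar e\le2B^2,\label{I}\\
&&AK\ge-0.009\,B^2,\label{II}\\
&&K\ge A/2\quad{\rm and}\quad B\le10A\qquad{\rm if}\ A\ge W.\label{III}
\end{eqnarray}

For this purpose put $x_k=u_k/L$, $x=x_1+x_2=1-x_0$, $s_j=\sin\vartheta_j$, $q_j=x_js_j^2$, and
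\[
\Delta=q_1-q_2,\qquad \delta=q_1x_2-q_2x_1=x_1x_2(s_1^2-s_2^2),\qquad
\Sigma=|\sin(\vartheta_1-\vartheta_2)|,\qquad \Gamma=\sqrt{q_1q_2}\,\Sigma .
\]
In the frame $(\rho\partial_\rho,\rho\partial_z)$ we have the unit vectors $e_0=\nabla\ln\rho=(1,0)$ and $e_j=\nabla\ln(\rho/r_j^2)=(\cos2\vartheta_j,-\sin2\vartheta_j)$. They are distinct, with $|e_j-e_0|=2s_j$ and $|e_1-e_2|=2\Sigma$. Also $\nabla u_k=u_k(e_k-e_0)/2$, so $\bar e=\sum_kx_ke_k$ and $|\bar e|\le1$.

The inequalities (\ref{I})--(\ref{III}) are homogeneous. While proving them we divide $A$, its derivatives and $W$ by the value of $\kappa L^2$ at the point considered. Then
\begin{equation}
A=(2-x_1)q_1-(2-x_2)q_2=(2-x)\Delta+\delta,\qquad W=2|q_1\cot\vartheta_1-q_2\cot\vartheta_2|.
\label{An}
\end{equation}
The function (\ref{A2}) is a sum of constant multiples of $\rho^2u_j^3u_k$, with $j=1,2$ and $k=0,1,2$. The values of these terms are $\pm2q_jx_k$ for $k\ne j$ and $\pm q_jx_j$ for $k=j$, with the upper sign for $j=1$. Differentiating them gives
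\begin{eqnarray}
&&\nabla A=a_0e_0+a_1e_1-a_2e_2,\qquad a_0+a_1-a_2=2A,\label{grad}\\
&&a_0=x_0\Delta,\qquad a_1=(3-x)q_1+\delta=A+q_1+(2-x)q_2,\qquad a_2=(3-x)q_2-\delta,\nonumber
\end{eqnarray}
and hence
\begin{equation}
B^2/4=A^2+a_0(a_2s_2^2-a_1s_1^2)+a_1a_2\Sigma^2 .
\label{B2}
\end{equation}
We need two bounds on $\delta$,
\begin{equation}
\delta\le q_2+\frac{x_2A}{2-x_1}\le q_2+\frac{xA}2,\qquad\qquad
|\delta|\le\frac{xW}4\quad{\rm if}\ \delta\Delta<0 .
\label{delta}
\end{equation}
The first follows from $\delta\le x_2q_1$ on eliminating $q_1$ with (\ref{An}). For the second put $c_j=|\cot\vartheta_j|$, so that $\delta=q_1q_2(c_2^2-c_1^2)$. By symmetry we may suppose $q_1>q_2$ and $c_1>c_2$. Then $q_1(c_1-c_2)\le W/2$ and $q_2(c_1+c_2)\le q_1c_1+q_2c_2\le x/2$, and we multiply these two inequalities.

We now prove (\ref{I}). If $A=0$, the coefficients in (\ref{grad}) add up to zero and $a_1>0$. Three distinct points of a circle are not collinear, so $B>0$. For $A>0$ there are two cases.

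Suppose first that $A\ge(2-3x/2)\Delta$. Then $a_0\le2x_0A/(1+3x_0)\le A/2$. With $D_k=1-e_k\cdot e_1\in[0,2]$ we have
\[
\nabla A\cdot e_1=2A-a_0D_0+a_2D_2 .
\]
If $a_2\ge0$ this is at least $A$. If $a_2=3q_2-x_2(q_1+q_2)<0$, then $a_0>0$, and it is at least $2A-2(a_0-a_2)=2(a_1-A)\ge2q_1\ge A$. Thus $B\ge A$. Next, (\ref{delta}) gives $a_2\ge-x_2A/(2-x_1)\ge-2x_2A/(1+3x_2)$. Since $2y/(1+3y)\le3y/4+1/8$ for $y\ge0$,
\[
\nabla A\cdot e_1\ge\tfrac34A\,(2-x_0D_0-x_2D_2)=\tfrac34A\,(1+\bar e\cdot e_1).
\]
Therefore $|\nabla A-\frac34A\bar e|\ge\frac34A\ge\frac34A|\bar e|$. Squaring gives the last inequality of (\ref{I}).

Suppose instead that $A<(2-3x/2)\Delta$. Then $\Delta>0$ and $\delta<-x\Delta/2$. With $v=q_1/q_2>1$ and $y=x_1/x_2$, the last condition reads
\[
y(3-v)>3v-1=v^2(3-v)+(v-1)^3 .
\]
Hence $y>v^2$, so $s_2^2/s_1^2=y/v>v$. Since $\delta<0$ we also have $0<a_1<va_2$. Then (\ref{B2}) gives $B\ge2A$, which implies (\ref{I}).

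To compute $K$, differentiate along the hyperbolic geodesic with unit tangent $l$. The components $\tau_k=e_k\cdot l$ obey $\tau_k'=\tau_k^2-1$. Hence $\eta_k=(\tau_k-\tau_0)/2$ obeys $u_k'=\eta_ku_k$ and $\eta_k'=2\eta_k(\eta_k+\tau_0)$. A term $T=\rho^2u_j^3u_k$ then satisfies
\[
T''=6\tau_0T'+\left(15\eta_j^2+6\eta_j\eta_k+3\eta_k^2-2-6\tau_0^2\right)T .
\]
Adding the terms and using $A'=0$ at our point, we find
\begin{eqnarray*}
&&K/6=A/3+\tau_0^2A-(5-x)(q_1\eta_1^2-q_2\eta_2^2)-\delta(\eta_1+\eta_2)^2,\\
&&0=\tau_0A+(3-x)(q_1\eta_1-q_2\eta_2)+\delta(\eta_1+\eta_2).
\end{eqnarray*}
Put $d=\eta_1-\eta_2$. In the first line write $q_1\eta_1^2-q_2\eta_2^2=2\eta_1(q_1\eta_1-q_2\eta_2)-\Delta\eta_1^2-q_2d^2$, and eliminate $q_1\eta_1-q_2\eta_2$ with the second line. The result is
\begin{equation}
\frac K6=A\left[\frac13-\frac{(1-x)\tau_0^2}{(3-x)^2}+\beta\tilde\eta_1^2\right]
+[(5-x)q_2-\delta]\,d^2+\alpha\delta\left[\frac{1+x}{2-x}\,\eta_1^2+2\eta_1d\right],
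\label{K}
\end{equation}
where
\[
\alpha=\frac{1-x}{3-x},\qquad\beta=\frac{5-x}{2-x},\qquad
\tilde\eta_j=\eta_j+\frac{2-x}{3-x}\,\tau_0=\frac{\tau_j+\alpha\tau_0}2 .
\]
Note that $|\eta_j|\le s_j$, $|\tilde\eta_j|\le(2-x)/(3-x)$ and $d=\tilde\eta_1-\tilde\eta_2$.

Let $\delta\ge0$. The last bracket of (\ref{K}) is at least $-(2-x)d^2/(1+x)$. By (\ref{delta}), the resulting coefficient of $d^2$ satisfies
\[
(5-x)\left[q_2-\frac{\delta}{(3-x)(1+x)}\right]\ge-\beta_1A,\qquad \beta_1=\frac{x(5-x)}{2(3-x)(1+x)}<\beta .
\]
Minimizing over $\tilde\eta_1$ gives $\beta\tilde\eta_1^2-\beta_1d^2\ge-\tilde\eta_2^2\,\beta\beta_1/(\beta-\beta_1)$, and
$\beta\beta_1/(\beta-\beta_1)=x(5-x)/(6+2x-x^2)\le x(5-x)/6$. Therefore
\begin{equation}
K\ge A\left[2-\frac{6(1-x)+x(5-x)(2-x)^2}{(3-x)^2}\right]
=A\left[1+x_0^2-\frac{x_0(7-x_0^2)}{(2+x_0)^2}\right]\ge\frac A2 .
\label{Kplus}
\end{equation}
The last step uses $7x_0/(4+4x_0)\le\frac12+x_0^2$, which holds because $4x_0^2-5x_0+2>0$.

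Let $\delta<0$. Then $\Delta>0$, $s_1<s_2$ and $|\delta|\le q_2$, so the coefficient of $d^2$ in (\ref{K}) is at least $5|\delta|$. We use $5d^2-2\alpha|\eta_1d|\ge-\alpha^2\eta_1^2/5$ together with
\[
\frac{1-x}{(3-x)^2}\le\frac19,\qquad x\alpha\,\frac{1+x}{2-x}\le\frac{x(1-x)}{2-x}\le0.18,\qquad \frac{x\alpha^2}5\le0.02,
\]
and obtain
\begin{equation}
K\ge\frac43A-\frac{6|\delta|s_1^2}{5x}.
\label{Kminus}
\end{equation}
Here $|\delta|s_1^2\le x_1x_2\Sigma s_1s_2\le x\Gamma/2$. In (\ref{B2}) the middle term is at least $-a_0(2A-a_0)s_1^2\ge-A^2$, while $a_1\ge q_1$ and $a_2\ge2q_2$. Thus $B^2\ge8\Gamma^2$, and
\[
AK\ge\tfrac43A^2-\tfrac35A\Gamma\ge-\tfrac{27}{400}\Gamma^2\ge-0.009B^2 .
\]
With (\ref{Kplus}), this proves (\ref{II}).

Finally let $A\ge W$. For $\delta<0$, (\ref{delta}) and (\ref{Kminus}) give $K\ge\frac43A-\frac3{10}W\ge A$. So $K\ge A/2$ for either sign of $\delta$. If $\Delta<0$ we would have $A<\delta\le W/4$, which is impossible. Hence $\Delta\ge0$ and $\delta\ge-A/4$. Moreover,
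\[
W^2/4+\Delta^2=|x_1s_1e^{i\vartheta_1}-x_2s_2e^{i\vartheta_2}|^2\ge2x_1x_2s_1s_2[1-\cos(\vartheta_1-\vartheta_2)]\ge\Gamma^2,
\]
so $|q_1e_1-q_2e_2|^2=\Delta^2+4\Gamma^2\le5\Delta^2+W^2$. Writing (\ref{grad}) as $\nabla A=(3-x)(q_1e_1-q_2e_2)+\delta(e_1+e_2)+x_0\Delta e_0$, we get
\[
B\le[\sqrt5(3-x)+1-x]\Delta+3W+2|\delta|\le\tfrac92(A-\delta)+3A+2|\delta|\le10A .
\]
This proves (\ref{III}).

%------------------------------------------------------------------------------%

We return to the unscaled functions and suppose that there is a closed causal geodesic, with tangent $u$. Since $\partial_t$ is timelike, we can choose its affine parameter $s$ so that $p_t=-1$. Write $p_\varphi=-w$. The reflection $\varphi\to-\varphi$ changes the signs of $A$ and $w$. After applying it and relabeling the particles if necessary, we may assume $w\ge0$. Put
\[
R=\rho U^2,\qquad P=A-w,\qquad p_m^2=-\rho^2U^2g(u,u).
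\]
Let an overdot denote $\rho^2U^2\,d/ds$, and let $p$ be the velocity in the hyperbolic plane. Off the axis the geodesic equations are
\begin{equation}
\nabla_pp=-\tfrac12\nabla(P^2+p_m^2-R^2),\qquad |p|^2+P^2+p_m^2=R^2,\qquad \dot t=R^2-AP .
\label{motion}
\end{equation}
Define $F=0$ where $A\le0$. Where $A\ge0$ write $p=p_nn+p_ll$ and define
\begin{equation}
F=-\frac{h\,\nabla A\cdot p}{B^2},\qquad h=A-f,\qquad f=\frac{\min(A,W)}{100}.
\end{equation}
Along a geodesic that avoids the axis, $F$ is continuous and at each instant equals one of finitely many smooth expressions. It is therefore Lipschitz, and almost everywhere its derivative is that of an expression valid at that instant. So it suffices to estimate each expression on its closed region.

Where $A\le0$ we have $AP\le P^2\le R^2$. Thus $\dot t\ge0$ there, strictly if $w>0$.

Where $A\ge0$ we use (\ref{eqA}). It says that $\nabla A$ is $2\rho L^2\nabla(M/L)$ turned through a right angle. Hence $\partial_n(M/L)=0$, and $\nabla A/(\rho L^2)$ is divergence free. With $\nu=n\cdot\bar e$ it follows that
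\begin{eqnarray*}
&&\partial_n\ln R=\nu,\qquad \nu_0\equiv\partial_n\ln U=(\nu-n\cdot e_0)/2,\qquad {\rm Hess}\,A(n,n)=\nu B+K,\\
&&\partial_nW=\nu W,\qquad|\partial_lW|\le B+W .
\end{eqnarray*}
We differentiate $F$ using (\ref{motion}). The terms containing ${\rm Hess}\,A(n,l)$ cancel, and
\[
\dot F=-p_n^2+\frac{p_n\,p\cdot\nabla f}B+\frac{h}{B^2}\left(K|p|^2+\nu Bp_n^2\right)+hP-\frac hB\left[\nu(|p|^2+P^2)+\nu_0p_m^2\right].
\]
Adding $\dot t$ gives the virial identity
\begin{eqnarray}
\dot t+\dot F&=&\left(\frac{hK}{B^2}+\frac{\partial_nf}B\right)p_n^2+\left(1-\frac{h\nu}B+\frac{hK}{B^2}\right)p_l^2+\frac{\partial_lf}B\,p_np_l\nonumber\\
&&+\left(1-\frac{h\nu}B\right)P^2+\left(1-\frac{h\nu_0}B\right)p_m^2-fP .
\end{eqnarray}
By (\ref{I}) and $0\le h\le A$, the coefficients of $P^2$ and $p_m^2$ are at least $1/3$ and $1/6$. Also $f\le W/100\le R/100$.

If $A\le W$, then $f=A/100$ and the mixed term vanishes. By (\ref{II}) the coefficients of $p_n^2$ and $p_l^2$ are at least $0.001$ and $0.32$.

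If $A\ge W$, then $f=W/100$, and $r=A/B$ lies in $[0.1,1]$. By (\ref{III}) the coefficient of $p_n^2$ is at least $0.495r^2-0.01r>0.003$, and that of $p_l^2$ is at least $1/3$. The modulus of the mixed term is at most $0.02|p_np_l|\le0.001p_n^2+0.1p_l^2$.

In both cases,
\begin{equation}
\dot t+\dot F\ge0.001R^2+0.33P^2-0.01R|P|\ge0.0009R^2>0 .
\label{mono}
\end{equation}
If $w>0$ the geodesic avoids the axis and $t+F$ increases strictly, so the geodesic cannot be closed. If $w=0$, then $\dot t=|p|^2+p_m^2\ge0$ off the axis and $dt/ds=U^2>0$ on it. A closed geodesic must then have constant $t$, avoid the axis, and satisfy $|A|=R>0$. After a reflection $A>0$ along it, and (\ref{mono}) again gives a contradiction. This proves (A).

%------------------------------------------------------------------------------%

We turn to the stability of a circular CTG $\gamma$ in any axisymmetric PIW spacetime. From now on derivatives refer to the flat coordinates $(\rho,z)$. With $p_t=-E$ and $p_\varphi=J$, the geodesic Hamiltonian is $H=\frac12U^{-2}(p_\rho^2+p_z^2)+\frac12V$, where
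\[
V=\frac{(J+EA)^2}{\rho^2U^2}-E^2U^2=-\frac{J^2}X+\frac X{\rho^2}\left(E+\frac{JA}{U^2X}\right)^2 .
\]
On $\gamma$ the last bracket vanishes, because $dt/ds=0$. Also $J^2=X$ and $dX=0$ there. Hence
\begin{equation}
S\equiv\tfrac12{\rm Hess}\,V=\tfrac12{\rm Hess}\ln X+\rho^{-2}\,\nabla(A/U^2)\otimes\nabla(A/U^2).
\label{S}
\end{equation}
The eigenvalues $\omega_1^2,\omega_2^2$ of $S/U^2$ are the squared frequencies of small oscillations, called $\varpi^2$ and $k_5$ in~\cite{rl1}. The proper length of $\gamma$ is $s_0=2\pi\sqrt X$. We shall show that the conclusions of (C) hold whenever
\begin{equation}
S>0,\qquad\det{\rm Hess}\,X\ne0,\qquad(\omega_j+\omega_k)s_0\notin2\pi\mathbb Z\quad(j,k=1,2).
\label{crit}
\end{equation}

Orbital stability means that every geodesic with initial data close enough to those of $\gamma$ is complete, and that $y=(\rho,z,p_\rho,p_z)$ stays for all proper time as close as we wish to its value $y_0$ on $\gamma$. It follows from $S>0$ alone, by the classical energy argument of Dirichlet and Routh~\cite{arnold}. Indeed, at the values of $(E,J)$ on $\gamma$, $H$ has a strict minimum $H_0$ at $y_0$. On a small sphere about $y_0$ we have $H\ge H_0+3c$ for some $c>0$. For nearby $(E,J)$ we still have $H\ge H_0+2c$ on this sphere. Since $E$, $J$ and $H$ are conserved, a geodesic that starts inside with $H<H_0+c$ never reaches the sphere. Its $dt/ds$ and $d\varphi/ds$ are then bounded, so it is complete.

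Consider next a $C^2$-close metric invariant under $\partial_t$ and $\partial_\varphi$. No field equation is assumed. The nondegenerate critical point of $-g_{\varphi\varphi}$ persists and gives a CTG. The Hessian of $H$ in $y$ remains positive, so the same argument applies.

If only $\partial_t$ is kept as a symmetry, we use Poincar\'e's continuation method. On $H=-1/2$ the return map to $\varphi=0$ has the form
\[
(y,E,t)\mapsto\big(\Pi_E(y),\,E,\,t+T(y,E)\big),
\]
with $\Pi_E$ symplectic. A zero of $\Psi(y,E)=(\Pi_E(y)-y,\,T)$ is a CTG. For the unperturbed metric $D\Pi_E$ has eigenvalues $e^{\pm i\omega_js_0}\ne1$, so the nearby fixed points form a smooth curve $y(E)$. Because ${\rm Hess}\,X$ is nondegenerate, the norm of $\partial_\varphi+\sigma\partial_t$ has a critical point depending smoothly on small $\sigma$. The orbit through it is a geodesic, and it is a fixed point with $T=2\pi\sigma$. Differentiating in $\sigma$ shows that $dT(y(E),E)/dE\ne0$. Thus $D\Psi$ is invertible. A $C^2$-small change of the metric changes $\Psi$ little in $C^1$, so its zero persists.

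Krein's theorem~\cite{ys} states that if all eigenvalues of a symplectic matrix have modulus one and definite Krein signature, then every nearby symplectic matrix has bounded powers. Here the $e^{i\omega_js_0}$ have one signature and their conjugates the other, since $S>0$. By (\ref{crit}) the two sets are disjoint, so the theorem applies. As $1$ is not an eigenvalue, the linearized perturbation of $y$ also stays bounded when $E$ is varied. The new CTG is therefore linearly stable in the sense of~\cite{rl1}: its perturbations are bounded apart from a linear drift along $\partial_t$ and along the curve.

%------------------------------------------------------------------------------%

It remains to find solutions satisfying (\ref{noTLS}) and (\ref{crit}). We take small masses and large moments, with $m_j$ and $\varepsilon\mu_j$ polynomial in $\varepsilon$, such that
\[
L=1+\varepsilon L_1+O(\varepsilon^3),\qquad M=M_1/\varepsilon+\varepsilon M_2,
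\]
and $M_1$ is odd in $z$. Let $\Phi_1$ be the function $\Phi$ belonging to $M_1$. Suppose that $\Phi_1(\rho,0)$ has a positive nondegenerate maximum at $\rho_*$. At the point $(\rho_*,0)$ define
\[
k=-\Phi_{1,\rho\rho}/\rho_*>0,\qquad\chi=\rho_*k/\Phi_1>0,\qquad b=M_2 .
\]
Since $\Phi_{1,\rho}=-\rho M_{1,z}$, we have $M_1=k(\rho-\rho_*)z$ up to cubic terms. Put $\rho=\rho_*+\varepsilon\xi$ and $z=\varepsilon\zeta$. A star denotes the value at $(\rho_*,0)$, where the derivatives of $L_1$ are also taken. From (\ref{eqA}) and (\ref{sol}),
\begin{eqnarray*}
&&M=\varepsilon(k\xi\zeta+b)+O(\varepsilon^2),\qquad L=L_*+\varepsilon^2(\xi L_{1,\rho}+\zeta L_{1,z})+O(\varepsilon^3),\\
&&A=A_*+\varepsilon\rho_*k(\zeta^2-\xi^2)+O(\varepsilon^2),\qquad A_*=2\Phi_{1*}/\varepsilon+O(1),
\end{eqnarray*}
with remainders analytic in $(\varepsilon,\xi,\zeta)$. In $\frac12\ln X=\ln A-\ln U+\frac12\ln(1-\rho^2U^4/A^2)$, the last term varies with $(\xi,\zeta)$ only at order $\varepsilon^3$. So $\ln(X/X_*)/(2\varepsilon^2)$ is analytic at $\varepsilon=0$, where up to a constant it equals
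\begin{equation}
G=\tfrac12\chi(\zeta^2-\xi^2)-\xi L_{1,\rho}-\zeta L_{1,z}-\tfrac12(k\xi\zeta+b)^2 .
\label{G}
\end{equation}
By the implicit function theorem, a nondegenerate critical point of $G$ gives a CTG with $\det{\rm Hess}\,X\ne0$ for all small $\varepsilon>0$. On this CTG $\nabla\ln U=\nabla\ln A+O(\varepsilon^2)$, so $\nabla(A/U^2)=-\nabla A+O(\varepsilon)$. Then (\ref{S}) tends to
\begin{equation}
S_0={\rm Hess}\,G+4k^2\,(\xi,-\zeta)\otimes(\xi,-\zeta).
\end{equation}
If $S_0>0$, the functions $(\omega_j+\omega_k)s_0$ are analytic on an interval $0<\varepsilon<\varepsilon_0$ and tend to infinity as $\varepsilon\to0$. Hence (\ref{crit}) holds on this interval outside a discrete set.

Our first example has three Perjeons of equal mass,
\begin{equation}
(z_1,z_2,z_3)=(-1,0,1),\qquad m_j=\varepsilon\lambda,\qquad(\mu_1,\mu_2,\mu_3)=\varepsilon^{-1}\left(1,-\tfrac32,1\right).
\label{three}
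\end{equation}
Both conditions (\ref{noTLS}) reduce to $(1-\frac32)+\frac24=0$, so there is no TLS. With $v=\rho/\sqrt{1+\rho^2}$,
\[
\rho\,\Phi_1(\rho,0)=2v^3-\tfrac32,\qquad\rho^2\Phi_{1,\rho}(\rho,0)=4v^3-6v^5+\tfrac32 .
\]
On $0.95\le v\le1$ the first expression is positive. The second has negative derivative there and changes sign. Its zero $v_*$ gives the required maximum. We have $b=L_{1,z}=0$ and $L_{1,\rho}=-\lambda(1+2v_*^3)/\rho_*^2$. The point $\xi=-L_{1,\rho}/\chi$, $\zeta=0$ is critical for (\ref{G}), and there
\[
{\rm Hess}\,G=\chi\,{\rm diag}\Big(-1,\;1-\frac{\lambda^2}{\lambda_*^2}\Big),\qquad
S_0=\chi\,{\rm diag}\Big(\frac{4\lambda^2}{\lambda_*^2}-1,\;1-\frac{\lambda^2}{\lambda_*^2}\Big),\qquad
\lambda_*=\frac{\chi^{3/2}\rho_*^2}{k(1+2v_*^3)} .
\]
Therefore, for each $\lambda$ in the range
\begin{equation}
\lambda_*/2<\lambda<\lambda_*
\end{equation}
and all small $\varepsilon>0$ outside a discrete set, the solution (\ref{three}) has a CTG satisfying (\ref{crit}).

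For $N>3$ we add particles at fixed points above $z_3$. When their masses vanish, (\ref{noTLS}) is a linear system of rank $N-1$ for the moments. Indeed, the equations with $i\ge3$ are triangular in $\mu_4,\dots,\mu_N$ with positive diagonal, and the first two are independent in $\mu_1,\mu_2,\mu_3$. For small positive added masses the system thus has a solution close to (\ref{three}), with small added moments. The CTG and the open conditions (\ref{crit}) persist.

Our last example is a BW solution. Place two Perjeons at $z=\pm1$, with
\begin{equation}
\mu_\pm=\varepsilon^{-1}\mp\varepsilon\lambda',\qquad m_\pm=\pm\varepsilon^2\lambda\mu_\pm .
\end{equation}
Then $m_+\mu_-+m_-\mu_+=0$, so there is no TLS. The function $\Phi_1(\rho,0)=2\rho^2(1+\rho^2)^{-3/2}$ has a nondegenerate maximum at $\rho_*=\sqrt2$. There $L_{1,\rho}=0$, $L_{1,z}=2\lambda/3^{3/2}$ and $b=2\lambda'/3^{3/2}$. Choose $\lambda<0<\lambda'$ so that $kL_{1,z}=-2\chi^{3/2}$ and $kb=5\sqrt3\,\chi/4$. Then $(\xi,\zeta)=(\sqrt3,-1)\sqrt\chi/(2k)$ is a critical point of (\ref{G}), with
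\[
{\rm Hess}\,G=\frac\chi4\begin{pmatrix}-5&-3\sqrt3\\-3\sqrt3&1\end{pmatrix},\qquad
S_0=\frac\chi4\begin{pmatrix}7&\sqrt3\\ \sqrt3&5\end{pmatrix}.
\]
The first matrix has eigenvalues $\chi$ and $-2\chi$, and the second has $\chi$ and $2\chi$. So (\ref{crit}) holds for all small $\varepsilon>0$ outside a discrete set. The masses have opposite signs, and their sum $-2\lambda\lambda'\varepsilon^3$ is positive. This completes the proof of (B) and (C).

%------------------------------------------------------------------------------%

To conclude, coaxial Perjeons of positive mass without a TLS can support a CTG if and only if there are at least three of them. The CTG can then be chosen nonlinearly and structurally stable. The conjecture of~\cite{rl3} holds for positive masses, in the stronger form (A), and it is false if a negative mass is allowed.

The two qualifications in (C) cannot be removed. The stability can only be orbital, since the neighboring geodesics tangent to $\partial_\varphi+\sigma\partial_t$ drift in $t$. Persistence fails for general time dependent changes of the metric. In fact, for small $c\ne0$ the metric $\tilde g=e^{2ct}g$ is as close to $g$ near $\gamma$ as we wish. Along its unit timelike geodesics $d\,\tilde g(\partial_t,u)/ds=-c$, so none of them is closed.

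As in~\cite{rl1}, the sources are singular point particles, the spacetimes are stationary, and the traveler is a test particle. Our results do not say whether such configurations can form from regular initial data, so they do not contradict the Chronology Protection Conjecture. They do show that CTGs around bounded sources need no torsion line, and that neither nonlinear effects nor small stationary changes of the geometry remove them.

%------------------------------------------------------------------------------%

\end{document}
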